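\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\complex}{\mathbf C}
\newcommand{\AS}{\mathcal A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{Polar polyhedra without intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Chipalkatti proved that the polar octahedra of a general pencil of plane
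quartics form a rational surface, and that a general net of plane quartics
has exactly four polar enneahedra. We give short proofs of both theorems. In
the first, the octahedron with a given associated point is the kernel of a
linear map $\complex^3 \ra \complex^2$. In the second, the four enneahedra are
the four summands of a vector bundle on a cubic curve. We also treat the other
seven cases in his list. No characteristic classes or machine calculations
are needed.}

\bigskip

\section{Introduction}
Take four general ternary quadratic forms. The conics apolar to all of them
make up a pencil, and its four base points correspond to linear forms
$L_1, \dots, L_4$. Each of the given forms is then a combination of
$L_1^2, \dots, L_4^2$, and no other four squares will do.

More generally, let $\Lambda$ be an $r$-dimensional space of forms of degree
$d$ in $n+1$ variables. A set of $s$ linear forms, taken up to scalars, is
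classically called a polar $s$-hedron of $\Lambda$ if the span of their
$d$-th powers contains $\Lambda$. One would like to describe the variety $\AS$
of polar $s$-hedra for a general $\Lambda$.
(Definition~\ref{defn.polar} says which degenerate configurations are
admitted.) Its expected dimension is $s(n+r) - r\binom{n+d}{d}$.

\subsection{A Summary of Results}
We reprove the following results of Chipalkatti \cite{Ch}. The variety $\AS$
is rational of the expected dimension when $(n,d,r,s)$ is one of
\[ (2,4,2,8), \quad (2,3,4,7), \quad (3,2,6,7), \quad (2,3,7,8), \]
and it is finite in the cases below.
\[ \begin{array}{c|ccccc}
(n,d,r,s) & (2,4,3,9) & (3,3,2,8) & (2,3,3,6) & (2,3,8,8) & (3,2,7,7) \\
\hline
\# \AS & 4 & 3 & 2 & 9 & 8
\end{array} \]
The first entry of each list is a principal theorem of that paper
(Theorems 3.1 and 4.1 there, Theorems \ref{thm.pencil} and \ref{thm.net}
here). Their proofs below are independent of each other and of the other
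cases.

For $(2,4,2,8)$ we keep Chipalkatti's map, which sends eight points to their
associated ninth point. He inverts it by studying $PGL_2$-orbits and a ruled
join in a space of matrices. We observe instead that its fibres are defined by
two linear equations in Pl\"ucker coordinates.

For $(2,4,3,9)$ we keep his observation that all the polyhedra lie on one
elliptic curve. He counts them using the cohomology ring of a symmetric
product, Grothendieck--Riemann--Roch, Schubert calculus and Kleiman's
transversality theorem. We replace all of this by
Proposition~\ref{prop.count}, whose proof consists of Serre duality and a
count of parameters. It gives the answer $r+1$ for this and four other
enumerations in \cite{Ch}. It also proves existence, so the separate
nondegeneracy argument for $(3,3,2,8)$ in \cite[\S 6]{Ch} is not needed.

The case $(2,3,3,6)$ is due to London \cite{Lo}. The proof in \cite{Ch} uses
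correspondences, and a shorter one was found by Angelini, Bocci and Chiantini
\cite{ABC}. Both check some genericity statements by computer; the proof in
\S\ref{section.london} is done by hand. The five remaining cases were already
easy. We include them for completeness (Propositions \ref{prop.web} and
\ref{prop.residual}), along the lines of \cite{Ch}.

The ideas behind Proposition~\ref{prop.count} come from the theory of bundles
on curves. The dictionary between secant spaces and subsheaves of an extension
is that of Lange and Narasimhan \cite{LN}; see \cite{CH} for higher rank. The
splitting of a general bundle of integral slope on an elliptic curve goes back
to Atiyah \cite{At}, and $r+1$ is the genus one value of the number $(r+1)^g$
of maximal line subbundles \cite{Ox}. The case $r=1$ of the proposition is
\cite[Proposition 5.2]{CC}. None of these results is assumed here. What we
contribute is their connection with polar polyhedra, and a direct proof of the
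splitting that is needed.

\section{Preliminaries}
We work over $\complex$. The ring $R = \complex[u_0,\dots,u_n]$ acts on
$S = \complex[x_0,\dots,x_n]$ by differentiation, written $\varphi \circ F$,
and this identifies $S_d$ with $R_d^*$. We put $\P^n = \operatorname{Proj} R$.
The Grassmannian of $r$-dimensional subspaces of an $m$-dimensional vector
space is denoted $G(r,m)$; its dimension is $r(m-r)$. For
$\Lambda \in G(r,S_d)$, let $\Lambda^\perp \subseteq R$ be its annihilator.

\begin{Definition} \sl
A closed subscheme $Z \subseteq \P^n$ is apolar to $\Lambda$ if
$I_Z \subseteq \Lambda^\perp$. A scheme of length $s$ is resolution-general if
its ideal has the graded Betti numbers of $s$ general points. The
resolution-general schemes of length $s$ apolar to $\Lambda$ are the polar
$s$-hedra of $\Lambda$. They form a subset $\AS = \AS(s,\Lambda)$ of the
Hilbert scheme.
\label{defn.polar} \end{Definition}

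These are the definitions of \cite{Ch}. For reduced $Z$, apolarity is the
condition on $d$-th powers given in the introduction (see \cite{IK}). It can
be tested in degree $d$ alone, since a form $\varphi$ of degree $i \le d$
kills $\Lambda$ as soon as $R_{d-i}\,\varphi$ does.

We use the Hilbert--Burch theorem \cite[\S 20.4]{Ei} in the following form.
If the maximal minors of a homogeneous $m \times (m+1)$ matrix of ternary
forms of positive degree have no common factor, then they generate the
saturated ideal of a finite subscheme of $\P^2$, and the matrix gives its
minimal resolution. Conversely, the minimal resolution of a finite subscheme
of $\P^2$ is given by the maximal minors of its syzygy matrix. For
resolution-general schemes of length $6$ this is a $3 \times 4$ matrix of
linear forms. For lengths $7$ and $8$ the entries have degrees
\[ \left[ \begin{array}{ccc} 1&1&1 \\ 2&2&2 \end{array} \right]
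\quad \text{and} \quad
\left[ \begin{array}{ccc} 1&2&2 \\ 1&2&2 \end{array} \right]. \]
In each of these cases the resolution-general schemes of length $s$ therefore
form an irreducible family, of dimension $2s$.

The theorem on fibre dimensions will be used without further comment. Let
$X \ra G$ be a dominant morphism of irreducible varieties, and let
$X' \subsetneq X$ be closed. Then a general fibre has pure dimension
$\dim X - \dim G$, and none of its components lies in $X'$. In particular,
varieties which are birational over $G$ have birational general fibres. If
$\dim X = \dim G$, then a general fibre consists of general points of $X$.

\section{The associated point}
Call a pencil of forms \emph{coprime} if its members have no common factor.
Let $B$ be the variety of pairs $(P,\Pi)$, where $\Pi$ is a coprime pencil of
plane cubics through the point $P$. It is irreducible of dimension
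$2 + \dim G(2,9) = 16$. Given such a pair, let $I_P = (l,m)$, choose a basis
$f,g$ of $\Pi$, and write
\begin{equation}
f = la + mb, \quad g = la' + mb', \quad \omega(f,g) = ab' - a'b.
\label{omega} \end{equation}
The forms $f,g,\omega(f,g)$ are the minors of
\[ \left[ \begin{array}{rcc} m & a & a' \\ -l & b & b' \end{array} \right], \]
so they generate the ideal of a resolution-general scheme $Z$ of length $8$.
Other choices change $\omega$ only by a nonzero scalar and an element of
$(f,g)$, so $Z$ depends only on $(P,\Pi)$. We recover $\Pi$ as $(I_Z)_3$.
Since $l\omega = b'f - bg$ and $m\omega = ag - a'f$, we recover $P$ as the
residual point of $Z$ in the base scheme of $\Pi$. It is called the associated
point $\alpha(Z)$.

Conversely, let $Z$ be resolution-general of length $8$ with $(I_Z)_3$
coprime. The two linear entries of its matrix are independent, since otherwise
they would supply a common factor of the cubics. Hence $Z$ arises as above.
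Thus $B$ parametrises exactly these schemes.

\begin{Theorem} \sl
For a general pencil $\Lambda$ of plane quartics, the map
$\alpha: \AS(8,\Lambda) \ra \P^2$ is everywhere defined and birational. In
particular, $\AS(8,\Lambda)$ is a rational surface.
\label{thm.pencil} \end{Theorem}
\demo
Let $G = G(2,S_4)$, of dimension $26$. A general $\Lambda \in G$ has two
properties.

(a) \emph{The space $\Lambda^\perp_3$ has dimension $4$.} This says that the
six first partials of a basis of $\Lambda$ are independent, as they are for
$x_0^4+x_1^4+x_2^4$ and $x_0^2x_1x_2$.

(b) \emph{Every pencil $\Pi \subseteq \Lambda^\perp_3$ is coprime.} A line
times a coprime pencil of conics depends on $2+8$ parameters and has
$\dim R_1\Pi = 6$, so the $\Lambda$ which it kills form a $G(2,9)$. A conic
times a pencil of lines depends on $5+2$ parameters and has $\dim R_1\Pi = 5$,
giving a $G(2,10)$. The totals $10+14$ and $7+16$ are less than $26$.

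Let $X \subseteq B \times G$ consist of the triples $(P,\Pi,\Lambda)$ for
which the scheme $Z$ of $(P,\Pi)$ is apolar to $\Lambda$. This is a
$G(2,8)$-bundle over $B$, hence irreducible of dimension $28$. By (b), its
fibre over a general $\Lambda$ is $\AS(8,\Lambda)$. So it suffices to show
that the projection $X \ra \P^2 \times G$ is birational.

Fix a general $(P,\Lambda)$. By (a), the cubics in $\Lambda^\perp_3$ through
$P$ form a $3$-dimensional space $N$. Choose expressions $la+mb$ for a basis
of $N$ and extend them linearly. Then $\omega$ in (\ref{omega}) is an
alternating bilinear map on $N$, and we obtain a linear map
\[ \textstyle\bigwedge^2 N \lra \Lambda^*, \qquad
f \wedge g \longmapsto \bigl(F \mapsto \omega(f,g) \circ F\bigr). \]
By (b), the fibre over $(P,\Lambda)$ consists of all the pencils
$\langle f,g \rangle \subseteq N$ with $f \wedge g$ in the kernel. Every
element of $\bigwedge^2 N$ is decomposable, so the fibre is the projectivised
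kernel of a linear map $\complex^3 \ra \complex^2$. It is therefore a nonempty
linear space. Since $\dim X = 28 = \dim (\P^2 \times G)$, it is a single
point. \qed

\begin{Proposition} \sl
For a general $\Lambda \in G(4,S_3)$ with $n=2$, the variety $\AS(7,\Lambda)$
is a rational surface.
\label{prop.web} \end{Proposition}
\demo
The pairs $(Z,\Lambda)$ with $Z \in \AS(7,\Lambda)$ form an irreducible
variety $X$ of dimension $14 + \dim G(4,7) = 26$, while $\dim G(4,S_3) = 24$.
For a general $Z$ the linear row of its matrix can be made
$u = (u_0,u_1,u_2)$. Then $Z$ determines, and is determined by, the class of
the quadratic row $q$ in $\P(R_2^3/R_1u) = \P^{14}$. The three minors kill
$\Lambda$ when $q$ satisfies $12$ linear equations, which always have a
solution.

If the minors are linearly dependent, then in suitable coordinates
$u_0q_1 = u_1q_0$, so that $q \equiv (0,0,q')$. Such classes depend on $2+5$
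parameters, and the $\Lambda$ killed by each form a $G(4,8)$. As $7+16 < 24$,
they do not occur for a general $\Lambda$. The remaining solutions
$(q,\Lambda)$ form a $G(4,7)$-bundle over an open subset of $\P^{14}$. This
bundle is birational to $X$ over $G(4,S_3)$, and its general fibre over
$G(4,S_3)$ is a nonempty linear space, hence a plane. \qed

\begin{Proposition} \sl
Let $(n,d) = (2,3)$ or $(3,2)$, let $s = d^n - 1$, and let $\Lambda$ be
general. If $\dim \Lambda^\perp_d = n$, then $\AS(s,\Lambda)$ has $d^n$
points. If $\dim \Lambda^\perp_d = n+1$, then it is birational to $\P^n$.
\label{prop.residual} \end{Proposition}
\demo
For resolution-general $Z$, the space $\Pi = (I_Z)_d$ has dimension $n$, and
$Z$ is apolar to $\Lambda$ if and only if $\Pi \subseteq \Lambda^\perp_d$. For
general $Z$ it is classical that $\Pi$ has $d^n$ distinct base points, namely
$Z$ and one more point $P$. The map $Z \mapsto (\Pi,P)$ is injective, and the
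systems with a marked base point form an irreducible variety of dimension
$ns$. Hence a general pair $(\Pi,P)$ comes from a resolution-general $Z$.

In the first case $\Pi = \Lambda^\perp_d$, and we may omit any one of its base
points. In the second case $\Lambda^\perp_d$ has no base point. So each $P$
lies on a unique $n$-dimensional subsystem, and each such subsystem defines a
complete intersection of length $d^n$. Taking the residual scheme of $P$ in
it (see \cite[\S 21.10]{Ei}) gives an injective map from $\P^n$ to the Hilbert
scheme. Its image contains $\AS$, and a general point of the image lies in
$\AS$. \qed

\section{Split bundles on elliptic curves}
Let $E$ be a smooth curve of genus one and $L$ a line bundle on it. By Serre
duality, the class of an extension of vector bundles
\[ 0 \ra K \ra F \ra L \ra 0 \]
is a linear form $\varepsilon$ on $H^0(L \otimes K^*)$. A map $\sigma: M \ra L$
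from a line bundle lifts to $F$ exactly when the pulled-back extension splits.
That is,
\begin{equation}
\sigma \text{ lifts to } F \iff
\varepsilon \bigl(\sigma \cdot H^0(M \otimes K^*)\bigr) = 0.
\label{lift} \end{equation}

Put $U = H^0(L)$. We say that an effective divisor $Z$ is apolar to a subspace
$\Lambda \subseteq U^*$ if $\Lambda$ annihilates $H^0(L(-Z))$.

\begin{Proposition} \sl
Suppose that $L$ has degree $e = (r+1)k$, with $r \ge 1$ and $k \ge 2$. Then a
general $\Lambda \in G(r,U^*)$ has exactly $r+1$ apolar divisors of degree
$rk$.
\label{prop.count} \end{Proposition}
\demo
The inclusion $\Lambda \subseteq U^* = \Ext^1(L,\O)$ defines an extension
\begin{equation}
0 \ra \Lambda^* \otimes \O \ra F_\Lambda \ra L \ra 0,
\label{ext} \end{equation}
whose coboundary $U \ra \Lambda^*$ is the restriction map. By (\ref{lift}),
$Z$ is apolar to $\Lambda$ if and only if $L(-Z) \ra L$ lifts to $F_\Lambda$.
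If $M$ is a line bundle of degree $k$, then $\Hom(M,\O) = 0$. So lifts are
unique, and every nonzero map $M \ra F_\Lambda$ remains nonzero in $L$. Hence
the apolar divisors of degree $rk$ correspond bijectively to the nonzero maps
from line bundles of degree $k$ to $F_\Lambda$, taken up to scalars. There are
exactly $r+1$ of these if $F_\Lambda$ has the form
\begin{equation}
M_0 \oplus \dots \oplus M_r, \qquad
\deg M_i = k, \quad M_i \not\simeq M_j \text{ for } i \neq j.
\label{split} \end{equation}

To see that this holds for a general $\Lambda$, we run the construction
backwards. The bundles $F$ of the form (\ref{split}) with $\det F \simeq L$
depend on $r$ parameters. Each is globally generated, with $h^0(F) = e$ and
$h^1(F) = 0$. Take a general $V \in G(r,H^0(F))$. The map
$V \otimes \O \ra F$ is injective on every fibre, because failure at a given
point of $E$ is a condition of codimension two. We get an extension
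\[ 0 \ra V \otimes \O \ra F \ra L \ra 0. \]
Its coboundary $U \ra V$ is surjective, since $h^1(F) = 0$. So it is the
extension (\ref{ext}) for $\Lambda = V^* \subseteq U^*$.

The data $(M_0,\dots,M_r,V)$ form a family of dimension $r + r(e-r)$. The
resulting $\Lambda$ determines the pair $(F,V)$ up to isomorphism. Thus it
determines the $M_i$ up to order, and $V$ up to the action of
$\Aut(F)/\complex^* \simeq (\complex^*)^r$. The $\Lambda$ so obtained
therefore fill a constructible set of dimension at least
$r(e-r) = \dim G(r,U^*)$. \qed

\smallskip

Now let $E \subseteq \P^n$ be an elliptic normal curve (a smooth cubic, if
$n=2$), and let $L = \O_E(d)$. By projective normality $U = R_d/(I_E)_d$. So
$E$ is apolar to $\Lambda \subseteq S_d$ if and only if
$\Lambda \subseteq U^*$, and in that case the two meanings of apolarity agree
for divisors on $E$. The pairs $(E,\Lambda)$ with $\Lambda \in G(r,U^*)$ form
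a Grassmann bundle $X$ over the irreducible family of such curves.

\begin{Corollary} \sl
Let $d(n+1) = (r+1)k$ with $k \ge 2$, and let $s = rk$. Assume that $s$
general points of $\P^n$ lie on an elliptic normal curve. Then for a general
$(E,\Lambda) \in X$, exactly $r+1$ subschemes of $E$ of length $s$ are apolar
to $\Lambda$. They are all reduced and resolution-general.
\label{cor.pairs} \end{Corollary}
\demo
Let $Y$ be the variety of triples $(E,Z,\Lambda)$, where $(E,\Lambda) \in X$
and $Z$ is an apolar divisor of degree $s$. It is a $G(r,s)$-bundle over the
family of pairs $(E,Z)$, hence irreducible. By Proposition \ref{prop.count},
the general fibre of $Y \ra X$ has $r+1$ points, and these are then general
points of $Y$. By the assumption, $Z$ is a general set of $s$ points of $\P^n$
when $(E,Z,\Lambda)$ is general in $Y$. \qed

\begin{Theorem} \sl
A general net of plane quartics has exactly $4$ polar enneahedra, and each
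consists of nine distinct points.
\label{thm.net} \end{Theorem}
\demo
The nets killed by a nonzero cubic $f$ form a $G(3,12)$. So the pairs
$([f],\Lambda)$ with $f \circ \Lambda = 0$ form an irreducible variety of
dimension $9+27 = \dim G(3,S_4)$. Its fibre over $\Lambda$ is the linear space
$\P\Lambda^\perp_3$, which is nonempty because $f \circ \Lambda = 0$ imposes
$9$ conditions on $10$ coefficients. Hence a general $\Lambda$ has a unique
apolar cubic $E$, and $(E,\Lambda)$ is a general pair. In particular $E$ is
smooth.

Every scheme of length $9$ lies on a cubic. If the scheme is apolar to
$\Lambda$, then so is the cubic, which must be $E$. Since nine general points
lie on a smooth cubic, Corollary~\ref{cor.pairs} applies with $r=k=3$. \qed

\begin{Proposition} \sl
A general pencil of cubic surfaces has exactly $3$ polar octahedra.
\end{Proposition}
\demo
Here $\dim G(2,S_3) = 36$, and $\dim \Lambda^\perp_2 \ge 10-8 = 2$ for every
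$\Lambda$. Consider the pairs $(\Pi,\Lambda)$, where
$\Pi \subseteq \Lambda^\perp_2$ is a pencil. If $\Pi$ has a fixed plane, then
$\dim R_1\Pi = 7$, and such pairs depend on only $3+4+\dim G(2,13) = 29$
parameters. The other pairs form a $G(2,12)$-bundle over an open subset of
$G(2,R_2)$, of dimension $20+16 = 36$. So for general $\Lambda$ the fibre
$G(2,\Lambda^\perp_2)$ is finite and consists of general pairs. Thus
$\Lambda^\perp_2$ is a pencil defining a smooth elliptic quartic $E$, and
$(E,\Lambda)$ is general in $X$.

Every scheme of length $8$ lies on a pencil of quadrics, so the apolar ones
lie on $E$. Since eight general points lie on an elliptic quartic,
Corollary~\ref{cor.pairs} applies with $r=2$, $k=4$. \qed

\begin{Remark} \rm
The corollary also gives the three supplementary counts of \cite[\S 4]{Ch},
the first two of which are due to Schlesinger. For $(2,3,2,6)$, $(2,4,2,8)$
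and $(5,2,3,9)$, a general pair $(E,\Lambda)$ has respectively $3$, $3$ and
$4$ polar polyhedra on $E$. In the planar cases every pencil is killed by some
cubic, so a general pair is a general $\Lambda$ with a general apolar cubic.
In $\P^5$ one needs, as in \cite{Ch}, that nine general points lie on an
elliptic sextic \cite{Do} and that a general net of quadrics has a polar
enneahedron \cite{CaCh}.
\end{Remark}

\section{London's case} \label{section.london}
Here too it is easiest to start from the answer.

\begin{Proposition}[London] \sl
A general net of plane cubics has exactly $2$ polar hexahedra.
\end{Proposition}
\demo
Take a general cubic $E$ and two general sextuples $Z,Z'$ on it. Both are
resolution-general. Put
\[ L = \O_E(3), \quad M = L(-Z), \quad M' = L(-Z'), \quad N = L^{-1}(Z+Z'). \]
The bundles $M,M',N$ have degree $3$. None of them is isomorphic to $\O_E(1)$,
and $M \not\simeq M'$. Let $\varepsilon$ be the class of
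\[ 0 \ra N^{-1} \ra M \oplus M' \ra L \ra 0. \]
The space $W = H^0(M) \oplus H^0(M')$ injects into $U$ with codimension $3$.
Its annihilator is a net $\Lambda$ apolar to $Z$ and $Z'$. By (\ref{lift}),
$\varepsilon$ vanishes on $W \cdot H^0(N)$. We claim that any set $Z''$ of six
distinct points apolar to $\Lambda$ is $Z$ or $Z'$.

Suppose that $p \in Z''$ is not on $E$, and let $q$ be a conic through the
other five points. Then $q \cdot (I_p)_1$ restricts into $W$. The pencil
$(I_p)_1$ has no base point on $E$, so the multiplication
\[ (I_p)_1 \otimes H^0(N) \lra H^0(N(1)) \]
has kernel $H^0(N(-1)) = 0$. Both sides have dimension $6$, so it is
surjective. Thus $\varepsilon$ vanishes on $q \cdot H^0(N(1))$. By
(\ref{lift}), the nonzero map $q: \O_E(1) \ra L$ lifts to $M \oplus M'$, which
is impossible.

Hence $Z'' \subseteq E$, and $M'' = L(-Z'')$ has $H^0(M'') \subseteq W$. For
any two line bundles of degree at least $3$ on an elliptic curve,
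multiplication of global sections is surjective \cite[Theorem 6]{Mu}. So
$\varepsilon$ vanishes on $H^0(M'' \otimes N)$, and $M'' \ra L$ lifts to
$M \oplus M'$. The lift is an isomorphism onto one of the two summands, which
proves the claim.

Consequently $\Lambda$ determines $\{Z,Z'\}$, and hence $E$. The triples
$(E,Z,Z')$ depend on $9+12 = \dim G(3,S_3)$ parameters, so a general net
arises in this way. Finally, the nonreduced resolution-general schemes of
length $6$ depend on at most $11$ parameters, and the nets apolar to each form
a $G(3,6)$. As $11+9 < 21$, none is apolar to a general net. \qed

\section{Open problems}
The cardinalities for $(2,4,4,10)$ and $(3,3,3,10)$ are asked for in
\cite{Ch}. For the first, the numerical computation in \cite{ABC} gives $18$.
Our method does not apply to it, since a general $4$-dimensional space of
plane quartics has no apolar cubic. It would be interesting to know whether
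these numbers also count subsheaves of a naturally defined vector bundle.

\end{document}
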